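\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Splitting types and Hilbert-Kunz functions]
{Splitting types and the Hilbert-Kunz function of a graded surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
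We give a short proof of Brenner's theorem on the Hilbert-Kunz function of a
homogeneous $R_+$-primary ideal in a normal two-dimensional standard-graded
domain $R$ over an algebraically closed field. The theorem says that this
function is a rational multiple of $q^2$ plus a bounded term, which is
eventually periodic over the algebraic closure of a finite field. The proof
uses Riemann-Roch, Serre duality and the splitting of vector bundles on the
projective line. It does not use semistability.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a standard-graded ring over a field $K$ of characteristic $p>0$ and
let $I$ be a homogeneous $R_+$-primary ideal. For $q=p^e$ let $I^{[q]}$ be the
ideal generated by the $q$-th powers of the elements of $I$. The study of the
Hilbert-Kunz function $\varphi(q)=\dim_K R/I^{[q]}$ goes back to Kunz
\cite{kunz}. Monsky \cite{monsky} proved that $\varphi(q)/q^{\dim R}$
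converges, and the limit is the Hilbert-Kunz multiplicity $e_{HK}(I)$.

For normal domains of dimension two the rationality of $e_{HK}(I)$ is due to
Brenner \cite{brennerrational} and, for $I=R_+$, independently to Trivedi
\cite{trivedi}. Brenner then determined the shape of the whole function
\cite[Theorems 1 and 6.1]{brennerfunction}. The purpose of this paper is to
give a simpler proof of that result. Periodicity always refers to the
variable $e$.

\begin{theoremintro}[Brenner]
\label{main}
Let $K$ be an algebraically closed field of characteristic $p>0$, let $R$ be a
normal standard-graded $K$-domain of dimension two, and let $I\subset R$ be a
homogeneous $R_+$-primary ideal. Then $e_{HK}(I)$ is rational and
$$\varphi(q)=e_{HK}(I)\,q^2+\gamma(q)$$
with a bounded function $\gamma$. If $K$ is the algebraic closure of a finite
field, then $\gamma$ is eventually periodic.
\end{theoremintro}

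The only earlier proof known to us is the one in \cite{brennerfunction}, which
is reviewed in the survey \cite{chan}. It rests on two substantial results:
Langer's theorem on strong Harder-Narasimhan filtrations \cite{langer}, and the
boundedness of the family of semistable bundles of given rank and degree. These
are combined with a summation of the Riemann-Roch formula over ranges with
rounded endpoints. We start from the same syzygy bundle on the curve
$Y=\Proj R$, but we need neither the two results nor the summation.

The argument runs as follows. We project $Y$ to $\PP^1$ and record the
splitting type $a_1\le\ldots\le a_N$ of the direct image of a bundle. The mean
of the $a_i$ is given by Riemann-Roch, so the only unknown part of
$\sum a_i^2$ is their variance (section \ref{typesection}). For an
indecomposable bundle the gaps $a_{j+1}-a_j$ are bounded. Moreover, repeated
Frobenius pull-back can break up a bundle only finitely often, because it
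preserves the rank (section \ref{indecsection}). The pull-backs of the final
pieces therefore have bounded variance. They are described by matrices of
polynomials of bounded degree, and over a finite field such matrices must
repeat (section \ref{periodsection}). Finally $2\varphi(q)$ is an alternating
sum of the numbers $\sum a_i^2$, and this gives Theorem \ref{main} together
with a closed formula for $\gamma$ (section \ref{hksection}).

Several ingredients have appeared before. That indecomposable bundles on a
curve are bounded goes back to Atiyah \cite{atiyah}. The form in which we use
this is closest to a theorem of Dao and Shipman \cite{daoshipman}, who also
describe modules by matrices over a Noether normalization. The pigeonhole
argument for Frobenius pull-backs is that of Lange and Stuhler
\cite{langestuhler}, and it is used in \cite{brennerfunction} as well. For
nodal cubics, Monsky \cite{monskynodal} computes Hilbert-Kunz functions from
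the Hilbert series of the indecomposable summands of the syzygy bundle, relying
on their classification. Our formula for $\varphi$ extends the syzygy gap
formula for three forms in two variables used by Han, Monsky and Teixeira, see
\cite[Proposition 2.2]{teixeira}. The point of the present paper is that on
every smooth curve a decomposition with the largest number of summands can
replace the strong Harder-Narasimhan filtration, after which everything can be
proved directly.

\section{The splitting type of a bundle}
\label{typesection}

Throughout, $K$ and $R$ are as in Theorem \ref{main}. Then $Y=\Proj R$ is a
smooth irreducible projective curve and $R_m=H^0(Y,\O(m))$ for all $m\in\ZZ$,
since $R$ is normal. Let $g$ be the genus of $Y$, let $\omega$ be its canonical
sheaf and let $d=\deg\O(1)$. A \emph{bundle} is a non-zero locally free sheaf
of finite rank. A bundle $\shE$ on $Y$ is the sheaf associated with the graded
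$R$-module $\Gamma_*(\shE)=\bigoplus_{m\in\ZZ}H^0(Y,\shE(m))$.

The letter $q$, with or without an index, stands for a power $p^e$, $e\ge0$.
We write $\shE^q$ for the pull-back of $\shE$ under the $e$-th iterate of the
absolute Frobenius. It has the same rank as $\shE$ and has degree
$q\deg\shE$, and $(\shE(m))^q=\shE^q(qm)$.

We use three classical theorems (see \cite{hartshorne} for the first two and
\cite{hazewinkelmartin} for an elementary proof of the third).
\begin{itemize}
\item \emph{Riemann-Roch:} $\chi(\shE)=\deg\shE+(1-g)\rk\shE$.
\item \emph{Serre duality:} for bundles $\shE'$ and $\shE''$ on $Y$ the space
$\Ext^1(\shE'',\shE')$ is dual to $\Hom(\shE',\shE''\otimes\omega)$.
\item \emph{Grothendieck's splitting theorem:} every bundle on $\PP^1$ is a
direct sum of sheaves $\O_{\PP^1}(a)$, and the integers $a$ are unique up to
order.
\end{itemize}

As $K$ is infinite, we can fix $x,y\in R_1$ such that $R$ is finite over the
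polynomial ring $A=K[x,y]$. This gives a finite morphism $\pi\colon Y\to\PP^1$
of degree $d$ with $\pi^*\O_{\PP^1}(1)=\O(1)$. If $\shE$ is a bundle on $Y$,
then $\pi_*\shE$ is a bundle of rank $N=d\rk\shE$. By the splitting theorem and
the projection formula there are integers $a_1\le\ldots\le a_N$ with
\begin{equation}
\label{free}
\pi_*\shE\cong\bigoplus_{i=1}^N\O_{\PP^1}(-a_i)
\qquad\text{and}\qquad
\Gamma_*(\shE)\cong\bigoplus_{i=1}^N A(-a_i),
\end{equation}
the latter as graded $A$-modules.

\begin{definition}
We call $(a_1,\ldots,a_N)$ the \emph{splitting type} of $\shE$. With the mean
$\bar a=\frac1N\sum_i a_i$ we put
$$w(\shE)=\sum_{i=1}^N a_i^2
\qquad\text{and}\qquad
v(\shE)=\sum_{i=1}^N(a_i-\bar a)^2 ,$$
and we call $v(\shE)$ the \emph{spread} of $\shE$.
\end{definition}

The number $w$ is additive on direct sums. A twist shifts all $a_i$ by the same
amount, so $v(\shE(m))=v(\shE)$.

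\begin{lemma}
\label{squares}
Put $\kappa=d+g-1$. Every bundle $\shE$ on $Y$ satisfies
$$w(\shE)=\frac{(\deg\shE)^2}{d\rk\shE}+v(\shE)
+\frac{\kappa^2\rk\shE-2\kappa\deg\shE}{d}\,.$$
\end{lemma}

\begin{proof}
We have $\chi(\shE)=\chi(\pi_*\shE)=\sum_i(1-a_i)$, so Riemann-Roch gives
\begin{equation}
\label{mean}
\sum_{i=1}^N a_i=\kappa\rk\shE-\deg\shE .
\end{equation}
Insert this into the identity $w(\shE)=v(\shE)+\frac1N(\sum_i a_i)^2$.
\end{proof}

\section{Indecomposable bundles}
\label{indecsection}

A bundle is \emph{indecomposable} if it is not a direct sum of two bundles. Fix
an integer $c\ge1$ such that $\omega^{-1}(c)$ has a non-zero section. This
section gives an embedding $\omega\subseteq\O(c)$.

\begin{lemma}
\label{gaps}
The splitting type of an indecomposable bundle $\shE$ on $Y$ satisfies
$a_{j+1}-a_j\le c$ for $1\le j<N$. In particular $a_N-a_1<Nc$.
\end{lemma}

\begin{proof}
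Assume that $a_{j+1}-a_j>c$. Let $u_1,\ldots,u_N$ be an $A$-basis of
$M=\Gamma_*(\shE)$ with $\deg u_i=a_i$, and put $M'=Au_1+\ldots+Au_j$. For
$z\in R_1$ and $i\le j$ the element $zu_i$ has degree $a_i+1<a_{j+1}$, so it
lies in $M'$. Since $R$ is generated by $R_1$, it follows that $M'$ is an
$R$-submodule. The graded $R$-modules $M'$ and $M/M'$ define an exact sequence
$$0\lra\shE'\lra\shE\lra\shE''\lra0$$
of coherent sheaves on $Y$ with
$$\pi_*\shE'\cong\bigoplus_{i\le j}\O_{\PP^1}(-a_i)
\qquad\text{and}\qquad
\pi_*\shE''\cong\bigoplus_{k>j}\O_{\PP^1}(-a_k).$$
These direct images are non-zero and torsion-free. Hence so are $\shE'$ and
$\shE''$, which are therefore bundles. Since $\omega\subseteq\O(c)$ and $\pi_*$
is faithful, we have
\begin{align*}
\Hom(\shE',\shE''\otimes\omega)
&\subseteq\Hom\bigl(\pi_*\shE',(\pi_*\shE'')(c)\bigr)\\
&=\bigoplus_{i\le j<k}H^0\bigl(\PP^1,\O_{\PP^1}(a_i-a_k+c)\bigr)=0 .
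\end{align*}
By Serre duality $\Ext^1(\shE'',\shE')=0$. So $\shE\cong\shE'\oplus\shE''$, a
contradiction.
\end{proof}

\begin{remark}
Dao and Shipman \cite[Theorem 3.1]{daoshipman} bound $a_N-a_1$ for
indecomposable graded maximal Cohen-Macaulay modules of given rank over any
graded isolated singularity. The submodule $M'$ is the one in their Lemma 3.2,
which belongs to an argument they attribute to Karroum. On a curve, Serre
duality replaces the rest of their proof. It is used in the same way to split a
Harder-Narasimhan filtration at a large gap, see for instance
\cite[Section 2]{schiffmann}.
\end{remark}

We call a bundle $\shE$ \emph{strongly indecomposable} if $\shE^q$ is
indecomposable for every $q$.

\begin{lemma}
\label{decomposition}
For every bundle $\shE$ on $Y$ there is a $q_0$ such that $\shE^{q_0}$ is a
direct sum of strongly indecomposable bundles.
\end{lemma}

\begin{proof}
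A decomposition of any $\shE^q$ into a direct sum of bundles has at most
$\rk\shE$ summands. So we can choose $q_0$ and a decomposition
$\shE^{q_0}=\shE_1\oplus\ldots\oplus\shE_t$ with $t$ as large as possible. If
some $\shE_k^q$ were decomposable, then
$\shE^{q_0q}=\shE_1^q\oplus\ldots\oplus\shE_t^q$ would have a decomposition
with more than $t$ summands.
\end{proof}

\section{Boundedness and periodicity of the spread}
\label{periodsection}

\begin{proposition}
\label{spread}
Let $\shE$ be a strongly indecomposable bundle on $Y$. Then the function
$q\mapsto v(\shE^q)$ is bounded. If $K$ is the algebraic closure of a finite
field, then it is eventually periodic.
\end{proposition}

\begin{proof}
The splitting types of all $\shE^q$ have the same length $N=d\rk\shE$, so Lemma
\ref{gaps} gives $0\le v(\shE^q)\le N(Nc)^2$.

Now let $K$ be the algebraic closure of a finite field. We first choose a field
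of definition. Extend $x,y$ to a basis $z_1,\ldots,z_s$ of $R_1$. Finitely many
equations for $R$ in these generators and a finite graded presentation of
$\Gamma_*(\shE)$ have all their coefficients in some finite field $L\subset K$.
Thus $R=R_L\otimes_LK$ with $R_L=L[z_1,\ldots,z_s]$, and $\shE$ is the
pull-back of a coherent sheaf $\shE_L$ on $Y_L=\Proj R_L$. The absolute
Frobenius commutes with the projection $Y\to Y_L$, so $\shE^q$ is the pull-back
of $\shE_L^q$ for every $q$.

Fix $q$ and let $(a_1,\ldots,a_N)$ be the splitting type of $\shE^q$. By flat
base change, $M=\Gamma_*(\shE^q)$ equals $M_L\otimes_LK$, where
$M_L=\Gamma_*(\shE_L^q)$. Choose homogeneous elements $u_1,\ldots,u_N$ of $M_L$
whose classes form an $L$-basis of $M_L/(x,y)M_L$. By the graded Nakayama lemma
they form a basis of the free $A$-module $M$, and we may number them so that
$\deg u_i=a_i$. They are then also an $L[x,y]$-basis of $M_L$, because this can
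be checked after tensoring with $K$. Hence
$$z_ku_j=\sum_{i=1}^N b_{ijk}\,u_i\qquad\text{with } b_{ijk}\in L[x,y],$$
where $b_{ijk}$ is zero or homogeneous of degree $a_j+1-a_i$.

The integers $a_i-a_1$ and the polynomials $b_{ijk}$ determine the graded
$R$-module $M$ up to a shift, so they determine $\shE^q$ up to a twist. By
Lemma \ref{gaps} these integers lie between $0$ and $Nc$, and these polynomials
have degree at most $Nc$. Since $L$ is finite, only finitely many such data
occur as $q$ varies. Therefore $\shE^{q_2}\cong\shE^{q_1}(m)$ for some
$q_1<q_2$ and some $m\in\ZZ$. Pulling back gives
$\shE^{q_2q}\cong\shE^{q_1q}(qm)$, and so $v(\shE^{q_2q})=v(\shE^{q_1q})$ for
all $q$.
\end{proof}

\section{The Hilbert-Kunz function}
\label{hksection}

Let $f_1,\ldots,f_n$ be homogeneous generators of $I$, of degrees
$d_1,\ldots,d_n$. They have no common zero on $Y$, so they define a surjection
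$\bigoplus_i\O(-d_i)\to\O$. Its kernel is the syzygy bundle $\shS$, of rank
$n-1\ge1$. The surjection splits locally, so Frobenius pull-back gives exact
sequences
\begin{equation}
\label{syzygy}
0\lra\shS^q\lra\bigoplus_{i=1}^n\O(-qd_i)
\xrightarrow{\,f_1^q,\ldots,f_n^q\,}\O\lra0 .
\end{equation}

\begin{lemma}
\label{length}
For every $q$ we have
$$2\varphi(q)=w(\shS^q)-\sum_{i=1}^n w(\O(-qd_i))+w(\O).$$
\end{lemma}

\begin{proof}
Applying $\Gamma_*$ to \eqref{syzygy} we obtain the exact sequence
$$0\lra\Gamma_*(\shS^q)\lra\bigoplus_{i=1}^nR(-qd_i)\lra R\lra R/I^{[q]}\lra0 .$$
By \eqref{free} the Hilbert series of $\Gamma_*(\shE)$ is $P_\shE(T)/(1-T)^2$,
where $P_\shE(T)=\sum_iT^{a_i}$. The Hilbert series of $R/I^{[q]}$ is a
polynomial $H(T)$ with $H(1)=\varphi(q)$. Hence
$$(1-T)^2H(T)=P_{\shS^q}(T)-\sum_{i=1}^nP_{\O(-qd_i)}(T)+P_{\O}(T).$$
Apply the operator $(T\frac{\mathrm d}{\mathrm dT})^2$ and set $T=1$. The left
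side becomes $2H(1)$, and each $P_\shE$ becomes $w(\shE)$.
\end{proof}

We can now prove Theorem \ref{main} in a more precise form. By Lemma
\ref{decomposition} we may write $\shS^{q_0}=\shS_1\oplus\ldots\oplus\shS_t$
with strongly indecomposable bundles $\shS_k$.

\begin{theorem}
\label{formula}
The Hilbert-Kunz multiplicity of $I$ is the rational number
$$e_{HK}(I)=\frac1{2d}\sum_{k=1}^t\frac{(\deg\shS_k)^2}{q_0^2\rk\shS_k}
-\frac d2\sum_{i=1}^nd_i^2 ,$$
and for $q\ge q_0$ the difference $\gamma(q)=\varphi(q)-e_{HK}(I)\,q^2$ is
$$\gamma(q)=\frac12\sum_{k=1}^tv\bigl(\shS_k^{q/q_0}\bigr)-\frac{n-1}2\,v(\O).$$
The function $\gamma$ is bounded. If $K$ is the algebraic closure of a finite
field, then it is eventually periodic.
\end{theorem}

\begin{proof}
For $q\ge q_0$ we have $\shS^q=\bigoplus_k\shS_k^{q/q_0}$, so Lemma
\ref{length} reads
$$2\varphi(q)=\sum_{k=1}^tw\bigl(\shS_k^{q/q_0}\bigr)
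-\sum_{i=1}^nw(\O(-qd_i))+w(\O).$$
Apply Lemma \ref{squares} to each bundle $\shE$ on the right. The terms
$(\kappa^2\rk\shE-2\kappa\deg\shE)/d$ cancel, because rank and degree are
additive on the sequence \eqref{syzygy}. Since $\O(-qd_i)$ has degree $-qd_id$
and spread $v(\O)$, what remains is
$$2\varphi(q)=\sum_{k=1}^t\Bigl(\frac{q^2(\deg\shS_k)^2}{q_0^2\,d\rk\shS_k}
+v\bigl(\shS_k^{q/q_0}\bigr)\Bigr)
-\sum_{i=1}^n\bigl(q^2d_i^2\,d+v(\O)\bigr)+v(\O).$$
By Proposition \ref{spread} the functions $v(\shS_k^{q/q_0})$ are bounded. So
the coefficient of $q^2$ on the right is $2e_{HK}(I)$, both formulas follow,
and $\gamma$ is bounded. Over the algebraic closure of a finite field the same
proposition shows that these finitely many functions are eventually periodic,
and hence so is $\gamma$.
\end{proof}

\begin{remark}
Although semistability was not needed, it is easy to recover it. We claim that
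a strongly indecomposable bundle $\shE$ is semistable. Write $\mu=\deg/\rk$ and
let $\shG\subseteq\shE$ be a non-zero subsheaf. The first entry $a_1$ of a
splitting type is the least twist that has a non-zero section. Since
$\shG^q\subseteq\shE^q$, Lemma \ref{gaps} and \eqref{mean} give, with
$N=d\rk\shE$,
$$\frac{\kappa-q\mu(\shE)}d-Nc\le a_1(\shE^q)\le a_1(\shG^q)
\le\frac{\kappa-q\mu(\shG)}d$$
for all $q$. Hence $\mu(\shG)\le\mu(\shE)$. The same applies to every $\shE^q$,
so $\shE$ is strongly semistable.

Lemma \ref{decomposition} therefore reproves the known fact that some Frobenius
pull-back of a bundle on a curve is a direct sum of strongly semistable bundles
(see \cite[Corollary 5.2]{langerprincipal} and the discussion following it).
In particular the expression for $e_{HK}(I)$ in Theorem \ref{formula} agrees
with the one in \cite[Theorem 3.6]{brennerrational}.
\end{remark}

\end{document}
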